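\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\newcommand{\Em}{E_{min}}
\newcommand{\Fn}{\hat F_{\nu}}
\newcommand{\cN}{\mathcal{N}}

\title{An elementary proof of the spectral gap for transfer operators\\
of a partially expanding map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a circle extension of an expanding map $E$ of the circle, and its
transfer operator at frequency $\nu$ in the neutral direction. F.~Faure, after
M.~Tsujii, proved that for a partially captive map the spectral radius is at
most $(\min E')^{-1/2}+o(1)$ as $\nu\to\infty$. We prove this theorem without
microlocal analysis. The gap is obtained in the Sobolev space $H^1$, from one
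integration by parts and one inequality on overlapping intervals. The argument
also makes the remainder explicit, and gives the bound in every space $H^m$ with
$m\le-1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The speed at which a chaotic map forgets an initial density is governed by the
spectrum of its transfer operator. For a smooth expanding map this spectrum is
discrete outside a small disc, and its points are called Ruelle resonances
\cite{Ru,Ba}. If the map also has a neutral direction, there is one operator for
each frequency $\nu$ in that direction, and the difficulty is to control their
spectra as $\nu\to\infty$.

D.~Dolgopyat obtained such a control from cancellations between inverse branches
\cite{D98,D02}. For generic suspensions of linear expanding maps, M.~Tsujii
\cite{Ts} found an explicit gap, given by the square root of the minimal
expansion rate; he worked in anisotropic Sobolev spaces. In 2009 F.~Faure
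\cite[Theorem 2]{Fa} proved the corresponding bound $1/\sqrt{\Em}+o(1)$ for circle
extensions of an expanding map $E$, under a hypothesis which he called partial
captivity. His proof uses an escape function, Egorov's theorem, and the
composition and $L^2$ continuity theorems for pseudodifferential operators. The
semiclassical method was carried further in \cite{AFW,NW,CH}. Y.~Nakano,
M.~Tsujii and J.~Wittsten \cite{NTW} showed that partial captivity is generic.

\paragraph{Direct approach by pairs of inverse branches:}

The purpose of this paper is to derive Faure's theorem from a short computation.
The Perron--Frobenius operator at time $n$ is a sum of oscillating terms, one for
each inverse branch. We expand the square of its $H^1$ norm and integrate by
parts once. A pair of branches whose phases have slopes at distance $d$ gains a
factor of order $\delta/(\delta+d)$, where $\delta=\Em^{-n}$. On the other hand,
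the counting function $\cN(n)$ which defines partial captivity is the maximal
overlap of a family of intervals. Up to sign, their centers are the slopes, and
their lengths are proportional to the weights of the branches. The weighted sum
of the gains is therefore bounded by a constant times
\[
\cN(n)\int_0^1\frac{\delta\,dt}{\delta+t}=O\bigl(n\,\cN(n)\,\Em^{-n}\bigr).
\]
Taking the $2n$-th root gives the theorem.

The ingredients have a history. The norm depending on $\nu$ and the $L^2$ estimate
at times of order $\log\nu$ come from Dolgopyat \cite{D98}. The expansion over
pairs of branches, with an integration by parts for the distant pairs, is used by
V.~Baladi and B.~Vall\'ee \cite{BV}. The idea that transversal branches are almost
orthogonal is central in \cite{Ts}. O.~Butterley and P.~Eslami \cite{BE} combine
Tsujii's transversality with oscillatory cancellation for functions of bounded
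variation. R.~Castorrini and K.~Fernando \cite{CF} prove an $L^2$ estimate for
more general maps by localizing in space and frequency. The works \cite{BV,BE,CF}
aim at some gap rather than at the value $1/\sqrt{\Em}$. The description of
$\cN(n)$ by intervals is in \cite[Appendix B]{Fa} and \cite{NTW}, and its relation
to weighted counts of branches is noted in \cite[Appendix B]{NTW}.

What we add is the observation that the slow decay $\delta/(\delta+d)$ already
gives the value $1/\sqrt{\Em}$, because summing it costs only a factor $n$. All
pairs, including the diagonal ones, can then be treated by one identity. No
cutoff function, no separation into close and distant pairs and no limit in the
Sobolev index is needed.

The results are stated in Section \ref{sec:model}. Section \ref{sec:discrete}
reproves the classical discreteness of the spectrum, which serves only to pass
from one Sobolev space to another. The gap is proved in Section \ref{sec:gap}.
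Apart from basic functional analysis we use two textbook facts, on interpolation
and on Fredholm operators, stated in Section \ref{sec:high}.

\section{Model and results}\label{sec:model}

\subsection{The map and its reduced transfer operators}

Let $S^1=\mathbb R/\mathbb Z$ and let $k\ge2$ be an integer. Let
$E:\mathbb R\to\mathbb R$ be a $C^\infty$ map with
\[
E(x+1)=E(x)+k,\qquad \Em:=\min E'>1 .
\]
It induces a $k:1$ map of $S^1$, also written $E$. Given
$\tau\in C^\infty(S^1,\mathbb R)$, the \textbf{partially expanding map} is
\[
f(x,s)=\Bigl(E(x),\ s+\frac1{2\pi}\tau(x)\Bigr),\qquad (x,s)\in S^1\times S^1 .
\]
On functions $u(x)e^{2\pi i\nu s}$, composition with $f$ reduces to the
\textbf{transfer operator}
\[
\boxed{\Fn u=e^{i\nu\tau}\,u\circ E}
\]
which we consider for all $\nu\in\mathbb R$. Its $L^2$ adjoint is the
\textbf{Perron--Frobenius operator} $L=\Fn^*$:
\[
(Lu)(x)=\sum_{y\in S^1,\ E(y)=x}\frac{e^{-i\nu\tau(y)}}{E'(y)}\,u(y).
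\]
Since $L$ preserves $C^\infty(S^1)$, the operator $\Fn$ acts on distributions.

We write $\|\cdot\|$ for the norm of $L^2(S^1)$. The Sobolev space $H^m$ has the
norm given by
$\|u\|_{H^m}^2=\sum_{\xi\in2\pi\mathbb Z}(1+\xi^2)^m|\hat u(\xi)|^2$. For the $L^2$
pairing, $\Fn$ on $H^m$ is the adjoint of $L$ on $H^{-m}$.

\subsection{Partial captivity}

The $k$-valued \textbf{canonical map} on $T^*S^1=S^1\times\mathbb R$ is
\begin{equation}\label{eq:F}
F(x,\xi)=\bigl\{\bigl(y,\ E'(y)\xi+\tau'(y)\bigr):\ y\in S^1,\ E(y)=x\bigr\}.
\end{equation}
The set $F^n(x,\xi)$ has one point above each of the $k^n$ preimages of $x$. Fix
$R>0$. (In \cite{Fa} it is taken large; here its value does not matter.)

\begin{Def}[\cite{Fa}]
Let
\[
\cN(n):=\max_{(x,\xi)}\ \sharp\Bigl(F^n(x,\xi)\cap\bigl(S^1\times[-R,R]\bigr)\Bigr).
\]
The map $f$ is \textbf{partially captive} if $\frac1n\log\cN(n)\to0$ as
$n\to\infty$.
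\end{Def}

Throughout, $C\ge1$ denotes a constant which depends only on $E$, $\tau$ and $R$,
and which may change from line to line.

\subsection{Main results on the spectrum}

We write $r_s(\Fn|H^m)$ for the spectral radius of $\Fn$ on $H^m$. The first
theorem is classical; compare \cite{Ru} and \cite[Theorem 1]{Fa}.

\begin{theo}\label{th:discrete}\textbf{Discrete spectrum.}
Let $m<0$ and $\nu\in\mathbb R$. The operator $\Fn$ is bounded on $H^m$, and its
spectrum in $\{|\lambda|>\Em^{m}\}$ consists of isolated eigenvalues of finite
multiplicity. In this region, the eigenvalues and the generalized eigenspaces are
the same on $H^{m'}$ for every $m'<m$.
\end{theo}

The eigenvalues obtained in this way, for some $m<0$, are the \textbf{Ruelle
resonances}. Let $r(\nu)$ be their largest modulus, with $r(\nu)=0$ if there are
none. This number does not depend on $m$, and Theorem \ref{th:discrete} gives
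\begin{equation}\label{eq:indep}
r(\nu)\le r_s(\Fn|H^m)\le\max\bigl(r(\nu),\Em^m\bigr).
\end{equation}
The next statement is Faure's theorem, with an explicit remainder and an explicit
range of $m$.

\begin{theo}\label{th:gap}\textbf{Spectral gap.}
For all $m\le-1/2$, $n\ge1$ and $|\nu|\ge\Em^{2n}$,
\begin{equation}\label{eq:explicit}
r_s(\Fn|H^m)\le\frac1{\sqrt{\Em}}\,\bigl(C\,n\,\cN(n)\bigr)^{1/(2n)} .
\end{equation}
In particular, if $f$ is partially captive then, uniformly in $m\le-1/2$,
\begin{equation}\label{eq:gap}
\boxed{r_s(\Fn|H^m)\le\frac1{\sqrt{\Em}}+o(1)\qquad\text{as }|\nu|\to\infty .}
\end{equation}
\end{theo}

It will follow from an estimate in $H^1$, equipped with the equivalent norm
\[
\|u\|_\nu^2:=\|u\|^2+\nu^{-2}\|u'\|^2 .
\]

\begin{prop}\label{prop:main}
For all $n\ge1$, $|\nu|\ge\Em^{2n}$ and $u\in H^1$,
\[
\|L^nu\|_\nu^2\le C\,\frac{n\,\cN(n)}{\Em^{n}}\,\|u\|_\nu^2 .
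\]
\end{prop}

\paragraph{Remarks:}
\begin{itemize}
\item Letting $|\nu|\to\infty$ and then $n\to\infty$ in (\ref{eq:explicit}) gives
the general bound of \cite{Fa}, valid without partial captivity:
\[
\limsup_{|\nu|\to\infty}r_s(\Fn|H^m)\le\frac1{\sqrt{\Em}}
\exp\Bigl(\frac12\liminf_{n\to\infty}\frac{\log\cN(n)}n\Bigr).
\]

\item The statement in \cite{Fa} includes that the spectral radius is independent
of $m$ for $m$ small enough. The precise form of this assertion is
(\ref{eq:indep}). If $\Fn$ has a resonance, then $r_s(\Fn|H^m)=r(\nu)$ as soon as
$\Em^m\le r(\nu)$. The existence of resonances is claimed neither in \cite{Fa} nor
here. If there are none, the assertion can only refer to $r(\nu)$. Indeed
$r_s(\Fn|H^m)$ then tends to $0$ as $m\to-\infty$, while it is always positive:
$L\Fn$ is the multiplication by a smooth positive function, so $L$ has a bounded
right inverse on $H^{-m}$.

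\item The range $m\le-1/2$ cannot be enlarged in general. Let $E(x)=kx$ and
$e_p(x)=e^{2\pi ipx}$. Then $\Fn^ne_p$ is the product of $e_{k^np}$ by a smooth
function of modulus one which does not depend on $p$. Hence
$\|\Fn^ne_p\|_{H^m}/\|e_p\|_{H^m}\to k^{nm}$ as $p\to\infty$, and
$r_s(\Fn|H^m)\ge k^m$ for every $\nu$.
\end{itemize}

\subsection{Consequence for correlation functions}

Let $f$ be partially captive and let $\rho>1/\sqrt{\Em}$. Choose $n$ such that the
factor in Proposition \ref{prop:main} is at most $\rho^{2n}$. Split a time
$t\in\mathbb N$ into blocks of length $n$ and at most one shorter block, and apply
the proposition to each block. This gives a constant $c$ such that
\[
\bigl|(\psi_2,\Fn^t\psi_1)_{L^2}\bigr|\le\|L^t\psi_2\|_\nu\,\|\psi_1\|
\le c\,\rho^t\,\|\psi_2\|_{H^1}\|\psi_1\|
\]
for all $t\in\mathbb N$ and all $|\nu|\ge\Em^{2n}$. The decay is thus uniform in
the frequency.

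\section{Proof of Theorem \ref{th:discrete} on the discrete spectrum}
\label{sec:discrete}

\subsection{Inverse branches}\label{sec:branches}

This subsection is also used in Section \ref{sec:gap}. Fix $n\ge1$ and put
\[
\delta:=\Em^{-n}.
\]
Using the inverse of the diffeomorphism $E:\mathbb R\to\mathbb R$, define
\[
h_j(x):=E^{-n}(x+j),\qquad
\Phi_j(x):=\sum_{p=1}^n\tau\bigl(E^{-p}(x+j)\bigr).
\]
Sums over $j$ or $l$ run from $0$ to $k^n-1$. We have $h_{j+k^n}=h_j+1$ and
$\Phi_{j+k^n}=\Phi_j$. So the shift $x\mapsto x+1$ only permutes the terms of the
sums below, and these sums are functions on $S^1$. Iterating the definition of $L$
gives
\begin{equation}\label{eq:Ln}
\boxed{L^nu=\sum_je^{-i\nu\Phi_j}\,h_j'\;u\circ h_j}
\end{equation}
and a change of variables gives
\begin{equation}\label{eq:change}
\int_0^1\sum_jh_j'\,|U\circ h_j|^2\,dx=\|U\|^2,\qquad U\in L^2(S^1).
\end{equation}

\begin{lem}\label{lem:dist}\textbf{(Bounded distortion).} We have
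\begin{equation}\label{eq:dist}
0<h_j'\le\delta,\qquad|h_j''|\le Ch_j',\qquad|\Phi_j'|+|\Phi_j''|\le C,
\end{equation}
and for every $U\in L^2(S^1)$,
\begin{equation}\label{eq:trivial}
\Bigl\|\sum_jh_j'\,|U\circ h_j|\Bigr\|\le C\|U\| .
\end{equation}
\end{lem}

\begin{proof}
We have $0<(E^{-p})'\le\Em^{-p}$. Differentiating
$\log(E^{-p})'=-\sum_{q=1}^p\log E'\circ E^{-q}$ and summing a geometric series
gives $|(E^{-p})''|\le C(E^{-p})'$. So the first two derivatives of
$\tau\circ E^{-p}$ are bounded by $C\Em^{-p}$, and (\ref{eq:dist}) follows. The
periodic function $\sigma=\sum_jh_j'$ has integral $1$ and satisfies
$|\sigma'|\le C\sigma$, hence $\sigma\le1+C$. Now (\ref{eq:trivial}) follows from
(\ref{eq:change}) and the Cauchy--Schwarz inequality
$(\sum_jh_j'|U\circ h_j|)^2\le\sigma\sum_jh_j'|U\circ h_j|^2$.
\end{proof}

\subsection{High Fourier modes}\label{sec:high}

We use two standard facts.
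\begin{enumerate}
\item[(I)] \textbf{Interpolation} \cite[Chapter 5]{BL}. If an operator has norm at
most $A_0$ on $H^{\mu_0}$ and at most $A_1$ on $H^{\mu_1}$, then it has norm at most
$A_0^{1-t}A_1^t$ on $H^{(1-t)\mu_0+t\mu_1}$ for $0\le t\le1$.
\item[(F)] \textbf{Fredholm theory} \cite[Chapter IV, \S5]{Ka}. Let $T$ be a bounded
operator on a Hilbert space, and suppose that $T^n$ is the sum of a compact
operator and an operator of norm at most $\rho^n$. Then $T-\lambda$ is Fredholm of
index $0$ for $|\lambda|>\rho$, and the spectrum of $T$ in this region consists of
isolated eigenvalues of finite multiplicity.
\end{enumerate}

Let $\mu\ge1$ be an integer, and differentiate (\ref{eq:Ln}) $\mu$ times. The
coefficient of $u^{(\mu)}\circ h_j$ has modulus $(h_j')^{\mu+1}\le\delta^\mu h_j'$.
The coefficients of the lower derivatives of $u$ are bounded by
$C_{\mu,n,\nu}h_j'$. By (\ref{eq:trivial}),
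\[
\|L^nu\|_{H^\mu}\le C_\mu\delta^\mu\|u\|_{H^\mu}+C_{\mu,n,\nu}\|u\|_{H^{\mu-1}},
\]
where $C_\mu$ is independent of $n$. Also $\|L^nu\|\le C\|u\|$. By (I), $L$ is
bounded on $H^\mu$ for every real $\mu\ge0$.

Let $\Pi_N$ be the projector on the Fourier modes $|\xi|>N$. Since
$\|\Pi_Nu\|_{H^{\mu-1}}\le N^{-1}\|u\|_{H^\mu}$, we get, with a new constant $C_\mu$
independent of $n$,
\[
\|L^n\Pi_N\|_{H^\mu\to H^\mu}\le C_\mu\,\Em^{-n\mu}\qquad\text{for $N$ large enough.}
\]
This holds for all integers $\mu\ge0$, hence for all real $\mu\ge0$ by (I). The
operator $L^n-L^n\Pi_N$ has finite rank. Take $\mu=-m$ and pass to adjoints: (F)
applies to $\Fn$ on $H^m$ with $\rho=C_\mu^{1/n}\Em^m$. As $n$ is arbitrary, its
conclusions hold for all $|\lambda|>\Em^m$.

Finally let $m'<m$, $|\lambda|>\Em^m$, and $A=(\Fn-\lambda)^q$ with $q\ge1$. The
index of $A$ is zero on $H^m$ and on $H^{m'}$. Since $H^m\subset H^{m'}$ and
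$H^{-m'}\subset H^{-m}$,
\[
\dim\ker A|_{H^m}\le\dim\ker A|_{H^{m'}}=\dim\ker A^*|_{H^{-m'}}
\le\dim\ker A^*|_{H^{-m}}=\dim\ker A|_{H^m}.
\]
So $A$ has the same kernel in $H^m$ and in $H^{m'}$. Theorem \ref{th:discrete} is
proved.

\section{Proof of Theorem \ref{th:gap} on the spectral gap}\label{sec:gap}

We keep the notation of Section \ref{sec:branches}. To a pair of branches we
attach the function
\[
z_{jl}:=\delta+i\,(\Phi_j'-\Phi_l'),\qquad\text{so that}\quad
|z_{jl}|=|z_{lj}|\ge\delta .
\]

\subsection{Trajectories in $T^*S^1$ and overlapping intervals}

\begin{lem}\label{lem:count}
For every $x$ and every $j$,
\[
\sum_l\frac{h_l'(x)}{|z_{jl}(x)|}\le C\,n\,\cN(n).
\]
\end{lem}

\begin{proof}
All functions are evaluated at $x$. By (\ref{eq:F}) and the chain rule, the points
of $F^n(x,\xi)$ are $\bigl(h_l,\ (\xi+\Phi_l')/h_l'\bigr)$. The $l$-th point lies in
$S^1\times[-R,R]$ exactly when $\xi$ belongs to the interval
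\[
I_l:=\bigl\{\xi:\ |\xi+\Phi_l'|\le Rh_l'\bigr\}.
\]
Thus $\cN(n)\ge1$, and no point belongs to more than $\cN(n)$ of these intervals.

For $\xi\in I_l$, the bounds (\ref{eq:dist}) give $|\xi+\Phi_j'|\le C$ and
\[
\delta+|\xi+\Phi_j'|\le(1+R)\delta+|\Phi_j'-\Phi_l'|\le(R+2)\,|z_{jl}| .
\]
As $I_l$ has length $2Rh_l'$, we obtain
\[
\frac{2R}{R+2}\sum_l\frac{h_l'}{|z_{jl}|}
\le\sum_l\int_{I_l}\frac{d\xi}{\delta+|\xi+\Phi_j'|}
\le\cN(n)\int_{-C}^{C}\frac{dt}{\delta+|t|}
=2\,\cN(n)\log\bigl(1+C\Em^n\bigr).\qedhere
\]
\end{proof}

\subsection{The integration by parts}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Complex conjugation exchanges $\nu$ and $-\nu$, so we may suppose that $\nu>0$.
Then $\hbar:=1/\nu$ satisfies $\hbar\le\delta^2$. By density we may suppose that $u$
is smooth. Put
\[
U:=|u|+\hbar|u'|,\qquad U_j:=U\circ h_j,\qquad
w_j:=h_j'\;u\circ h_j,\qquad a_j:=(1-i\Phi_j')\,w_j .
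\]
Then $\|U\|^2\le2\|u\|_\nu^2$. From (\ref{eq:dist}) and $\hbar\le\delta$ we get
\begin{equation}\label{eq:amp}
|a_j|\le C\,h_j'U_j,\qquad \hbar|w_j'|+\hbar|a_j'|\le C\delta\,h_j'U_j .
\end{equation}

For a periodic function $v$ we have $\operatorname{Re}\int_0^1\bar vv'=0$, and
therefore $\|v\|_\nu=\|v+\hbar v'\|$. By (\ref{eq:Ln}),
\[
L^nu+\hbar(L^nu)'=V+\sum_je^{-i\Phi_j/\hbar}\,\hbar w_j',
\qquad V:=\sum_je^{-i\Phi_j/\hbar}a_j .
\]
So (\ref{eq:amp}) and (\ref{eq:trivial}) give
\begin{equation}\label{eq:reduce}
\|L^nu\|_\nu\le\|V\|+C\delta\|U\| .
\end{equation}

To estimate $V$, put $e_{jl}:=e^{-i(\Phi_j-\Phi_l)/\hbar}$ and observe that
\[
\boxed{\Bigl(\delta-\hbar\frac d{dx}\Bigr)e_{jl}=z_{jl}\,e_{jl}.}
\]
One integration by parts yields
\[
\|V\|^2=\sum_{j,l}\int_0^1e_{jl}\,a_j\bar a_l\,dx
=\sum_{j,l}\int_0^1e_{jl}\,\Bigl(\delta+\hbar\frac d{dx}\Bigr)
\Bigl(\frac{a_j\bar a_l}{z_{jl}}\Bigr)dx .
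\]
The boundary terms cancel because $\sum_{j,l}e_{jl}a_j\bar a_l/z_{jl}$ is periodic.
We have $\hbar|z_{jl}'|\le C\hbar\le C\delta^2\le C\delta|z_{jl}|$. Together with
(\ref{eq:amp}), this gives
\[
\Bigl|\Bigl(\delta+\hbar\frac d{dx}\Bigr)\Bigl(\frac{a_j\bar a_l}{z_{jl}}\Bigr)\Bigr|
\le C\delta\,\frac{h_j'h_l'}{|z_{jl}|}\,U_jU_l .
\]
As in Schur's test, we now use $U_jU_l\le\frac12(U_j^2+U_l^2)$ and the symmetry in
$j$ and $l$. With Lemma \ref{lem:count} and (\ref{eq:change}) we find
\[
\|V\|^2\le C\delta\int_0^1\sum_jh_j'U_j^2\,\Bigl(\sum_l\frac{h_l'}{|z_{jl}|}\Bigr)dx
\le C\,\delta\,n\,\cN(n)\,\|U\|^2 .
\]
Insert this in (\ref{eq:reduce}). Since $\delta^2\le\delta\,n\,\cN(n)$, the
proposition follows.
\end{proof}

\subsection{End of the proof}

Let $|\nu|\ge\Em^{2n}$, and let $B$ be the right-hand side of (\ref{eq:explicit}),
with the constant $C\ge1$ of Proposition \ref{prop:main}. Note that
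$B\ge\Em^{-1/2}$. By the proposition, $L^n$ has norm at most $B^n$ on
$(H^1,\|\cdot\|_\nu)$. Hence
\[
r_s(\Fn|H^{-1})=r_s(L|H^1)\le B .
\]
The first inequality in (\ref{eq:indep}) gives $r(\nu)\le B$. For $m\le-1/2$ the
second one then gives $r_s(\Fn|H^m)\le\max(B,\Em^m)=B$, which is
(\ref{eq:explicit}).

If $f$ is partially captive, then $(C\,n\,\cN(n))^{1/(2n)}\to1$ as $n\to\infty$. The
choice $n=\lfloor\log|\nu|/(2\log\Em)\rfloor$ in (\ref{eq:explicit}) gives
(\ref{eq:gap}). Theorem \ref{th:gap} is proved.

\end{document}
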